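\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{rmk*}{Remark}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{On the smallest sets with no unique sum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A non-empty subset $A$ of an Abelian group has no unique sum if every element of $A+A$ is the sum of at least two different unordered pairs from $A$. For an odd prime $p$, write $m(p)$ for the least size of such a set in $\Z/p\Z$. Bedert showed that $m(p)\ll(\log p)^2$, and Hou and Yang recently showed that $m(p)\gg(\log p/\log\log p)^2$. We prove that $m(p)\gg(\log p)^2$, which determines the order of magnitude of $m(p)$. The same lower bound holds in every finite Abelian group, with $p$ the least prime factor of its order. We also prove that a set $A$ with no unique sum has additive dimension $O(|A|/\log p)$, which is best possible.
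\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Let $G$ be a finite Abelian group. A non-empty set $A\subset G$ has \emph{no unique sum} if for all $a,b\in A$, equal or not, there are $c,d\in A$ with $a+b=c+d$ and $\{c,d\}\neq\{a,b\}$. No finite set of integers has this property, as one sees by doubling the largest element. This paper is concerned with how small such a set can be in $G$.

\begin{definition}
We write $m(G)$ for the least size of a subset of $G$ with no unique sum, and $m(p)$ for $m(\Z/p\Z)$. The least prime factor of $|G|$ is denoted by $p(G)$.
\end{definition}

Finding the order of magnitude of $m(p)$ is Problem 27 on Green's list \cite{green}, and the question was also raised by Kopparty (see \cite{bedert}). The work of Straus \cite{straus}, of Browkin, Divi\v{s} and Schinzel \cite{browkin} and of Lev \cite{lev} gives $m(G)\gg\log p(G)$. For the analogous problem about differences a logarithmic bound is the truth, but Bedert proved that sums behave differently.

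\begin{theorem}[Bedert, \cite{bedert}]\label{thm:bedert}
For all large primes $p$,
\[
\frac{\sqrt{\log\log\log p}}{\log\log\log\log p}\,\log p\ll m(p)\ll(\log p)^2 .
\]
The same bounds hold for $m(G)$ whenever $p(G)=p$.
\end{theorem}

The upper bound is built on Nedev's small balanced sets \cite{nedev}. Cao and Yuan \cite{cao} improved its implied constant, and raised the lower bound to $m(G)\gg\log p(G)\log\log p(G)$. The strongest lower bound on $m(p)$ so far is the following.

\begin{theorem}[Hou--Yang, \cite{hou}]
For every prime $p\ge64$,
\[
m(p)\ge 2^{-80}\left(\frac{\log p}{\log\log p}\right)^2 .
\]
\end{theorem}

Hou and Yang leave the order of $m(p)$ open. Our main result settles it.

\begin{theorem}\label{thm:prime}
There are absolute constants $c,C>0$ such that for every odd prime $p$,
\[
c(\log p)^2\le m(p)\le C(\log p)^2 .
\]
In particular, every non-empty $B\subset\Z/p\Z$ with $|B|<c(\log p)^2$ has a unique sum.
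\end{theorem}

Only the lower bound is new. We prove it in all finite Abelian groups.

\begin{theorem}\label{thm:general}
Let $G$ be a finite Abelian group. If $A\subset G$ has no unique sum, then $|A|\gg(\log p(G))^2$.
\end{theorem}

Since $G$ contains a cyclic subgroup of order $p(G)$, it follows that $m(G)\asymp(\log p(G))^2$ for every non-trivial $G$ of odd order. We make no attempt to find a good constant, and we do not know whether $m(p)/(\log p)^2$ converges. The best upper bound is $m(p)\le(\frac12+o(1))(\log_3p)^2$, see \cite{cao,hou}.

The main step in \cite{bedert} is a bound for the additive dimension $\dim(A)$, whose definition is recalled in the next section. It states that a set with no unique sum satisfies $\dim(A)\ll|A|/\sqrt{\log\log\log p(G)}$. We obtain the optimal form of this estimate as well.

\begin{theorem}\label{thm:dim}
Let $G$ be a finite Abelian group. If $A\subset G$ has no unique sum, then
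\[
\dim(A)\ll\frac{|A|}{\log p(G)} .
\]
\end{theorem}

\section{Prerequisites}
All implied constants are absolute, and logarithms are natural unless a base is shown. For $X\subset G$ and a positive integer $w$, we write $[X]_w$ for the set of sums of at most $w$ elements of $X\cup(-X)$, with repetitions allowed. This set is symmetric and contains $0$.

We need the rectification principle for Freiman isomorphisms of every order.

\begin{lemma}[Lev, \cite{lev} Theorem 1]\label{lem:lev}
Let $k\ge2$ and let $Z\subset G$ satisfy $|Z|\le\log_kp(G)$. Then there is an injection $\phi:Z\to\Z$ such that, for $a_i,b_i\in Z$, we have $a_1+\dots+a_k=b_1+\dots+b_k$ if and only if $\phi(a_1)+\dots+\phi(a_k)=\phi(b_1)+\dots+\phi(b_k)$.
\end{lemma}

\begin{definition}
A set is \emph{dissociated} if its subsets have distinct sums. The \emph{additive dimension} $\dim(X)$ is the largest size of a dissociated subset of $X$.
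\end{definition}

Clearly $\dim(X\cup Y)\le\dim(X)+\dim(Y)$ and $\dim(X\cup(-X))=\dim(X)$.

\begin{lemma}[Bedert, \cite{bedert} Corollary 1]\label{lem:span}
Suppose that $\dim(X)\le d$ and $1\le d\le N$. Then a sequence of $N$ elements of $X$ has at most $(4N/d)^{2d}$ distinct subset sums.
\end{lemma}

In \cite{bedert}, $d$ is the exact dimension of the sequence. Our version follows because the bound increases with $d$ for $d\le N$.

\begin{cor}\label{cor:words}
We have $\dim([X]_w)\ll\dim(X)\log(2w)$.
\end{cor}
\begin{proof}
We may assume that $d=\dim(X)\ge1$. If $N\ge d$ elements of $[X]_w$ are dissociated, then expanding them gives a sequence of $wN$ elements of $X\cup(-X)\cup\{0\}$ with at least $2^N$ subset sums. Hence $2^N\le(4wN/d)^{2d}$, and so $N\ll d\log(2w)$.
\end{proof}

We write $H$ for Shannon entropy and $I$ for mutual information, and use their standard properties freely \cite{cover}. Measures on $G$ are regarded as functions, $\delta_g$ is the point mass at $g$, and $\mu^t$ is the $t$-fold convolution power of $\mu$. If $a$ and $Z$ are independent with laws $\mu$ and $\nu$, then $H(\nu*\mu)-H(\nu)=I(a;Z+a)$. This quantity cannot increase when a further independent variable is added to $Z$, and therefore
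\begin{equation}\label{eq:submod}
H(\nu*\mu^t)\le H(\nu)+t\big(H(\nu*\mu)-H(\nu)\big).
\end{equation}

Finally, we use one deep result about lattices. A lattice in a Euclidean space is \emph{stable} if it has determinant $1$ and all its sublattices have determinant at least $1$.

\begin{theorem}[Regev--Stephens-Davidowitz, Klartag--Lehec]\label{thm:stable}
A stable lattice of rank $k$ has covering radius $O(\sqrt k)$.
\end{theorem}

Indeed, Regev and Stephens-Davidowitz \cite[Section 6]{regev} bound the covering radius by $O(L_k\sqrt k)$, where $L_k$ is the largest isotropic constant of a symmetric convex body of dimension at most $k$. Klartag and Lehec \cite{klartag} proved Bourgain's slicing conjecture, which states that $L_k=O(1)$.

\bigskip

\textbf{Outline of the proof.} Let $A$ have no unique sum, and put
\begin{equation}\label{eq:params}
n=|A|,\qquad \ell=\min\left(\sqrt n,\tfrac12\log_2p(G)\right),\qquad \rho=n/\ell .
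\end{equation}
Note that $\ell\le\sqrt n\le\rho$. This notation is in force throughout sections 4, 5 and 6. Our aim is to show that $\log p(G)\ll\rho$.

Hou and Yang \cite{hou} express all of $A$ in terms of $O(\rho)$ of its elements, by merging blocks of $A$ in $O(\log n)$ rounds. The coefficients grow by a constant factor in each round, so their determinant estimate gives $\log p\ll\rho\log n$. In section 3 we prove a determinant estimate in which the size of the coefficients plays no role and the additive dimension appears in its place. In section 4 we prove a version of the merging step of \cite{hou}. Together, these reduce our task to showing that $\dim(A)\ll\rho$.

\medskip

In section 5 we attach to $A$ a parameter $M$ which measures how popular its differences are. We show that the popular differences have dimension at most $\rho/\sqrt M$, which leaves room for $O(\log M)$ rounds of merging. In section 6 we use an entropy argument to pass in one step to a partition of $A$ into $M^{O(1)}\rho$ blocks, after which $O(\log M)$ rounds are all that we need.

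\section{Addition chains of small dimension generate small groups}
This section makes no reference to unique sums.

\begin{definition}
An \emph{addition chain} in $\Z^r$ is a finite sequence which begins with the standard basis $e_1,\dots,e_r$, and in which every later term is the sum or the difference of two earlier terms, not necessarily distinct.
\end{definition}

\begin{proposition}\label{prop:chain}
Let $r\ge1$, let $\psi:\Z^r\to G$ be a homomorphism with kernel $\Lambda$, and let $\mathcal C$ be an addition chain in $\Z^r$. If the terms of $\mathcal C$ that lie in $\Lambda$ span $\R^r$, then
\[
\log|\psi(\Z^r)|\ll r+\dim(\psi(\mathcal C)).
\]
\end{proposition}

The starting point is that determinants can only grow gradually along a chain, as in Morgenstern's bound for linear circuits \cite{morgenstern}. We show that a long period of growth produces many subset sums in $G$. For this we need the following consequence of Theorem \ref{thm:stable}. The reduction to stable lattices is standard, see \cite{regev}. By a quotient of a lattice we mean its orthogonal projection along a subspace spanned by lattice vectors.

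\begin{lemma}\label{lem:lattice}
Let $\mathcal L$ be a lattice of full rank in a Euclidean space of dimension $k\ge1$. Suppose that $\det\mathcal L\ge1/3$, and that every quotient $\mathcal L'$ of $\mathcal L$, including $\mathcal L$, has $\det\mathcal L'\le10^{\operatorname{rank}\mathcal L'}$. Let $Y,D$ be finitely supported random variables, where $Y$ is a point of the space with $\E\|Y\|^2\le k$, and $D$ determines the coset $Y+\mathcal L$. Then $H(Y\mid D)\ll k$.
\end{lemma}
\begin{proof}
Choose a non-zero primitive sublattice $\mathcal L_1$ which minimises $(\det\mathcal L_1)^{1/\operatorname{rank}\mathcal L_1}$. It is a stable lattice dilated by a factor of at most $10$, and $\mathcal L/\mathcal L_1$ inherits the hypothesis on quotients. The squared covering radius of $\mathcal L$ is at most the sum of those of $\mathcal L_1$ and $\mathcal L/\mathcal L_1$. By Theorem \ref{thm:stable} and induction, $\mathcal L$ has covering radius $O(\sqrt k)$.

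Let $U$ be independent of $(Y,D)$ and uniform on the Voronoi cell of $\mathcal L$, so that $\E\|Y+U\|^2\ll k$. Write $h$ for differential entropy. As Gaussians maximise $h$ for a given second moment,
\[
H(Y\mid D)+\log\det\mathcal L=h(Y+U\mid D)\le h(Y+U)\le O(k).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:chain}]
Call a subspace of $\R^r$ \emph{rational} if it is spanned by vectors of $\Lambda$. We will choose terms $v_1,\dots,v_N$ of $\mathcal C$ and rational subspaces $W_0\subset\dots\subset W_N=\R^r$. Given $v_1,\dots,v_i$, define a quadratic form on linear functionals by
\[
Q_i(f)=\sum_{j=1}^rf(e_j)^2+\sum_{j=1}^if(v_j)^2 .
\]
For a rational subspace $W$, give $\R^r/W$ the Euclidean norm
\[
\|x\|_{i,W}=\max\{f(x):f|_W=0,\ Q_i(f)\le1\},
\]
which is the quotient norm of $\|\cdot\|_{i,\{0\}}$. Let $\det_i(\Lambda/W)$ be the determinant of the image of $\Lambda$ in this space, and put
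\[
\Phi_i(W)=10^{\dim W}{\det}_i(\Lambda/W).
\]
Then $\Phi_0(\{0\})=|\psi(\Z^r)|$ and $\Phi_i(\R^r)=10^r$. The formula for the determinant of a rank one perturbation gives
\begin{equation}\label{eq:rankone}
\Phi_i(W)=\Phi_{i-1}(W)\big(1+\|v_i\|_{i-1,W}^2\big)^{-1/2}.
\end{equation}

Let $W_0$ maximise $\Phi_0$, and for $i\ge1$ let $W_i$ maximise $\Phi_i$ among the rational subspaces containing $W_{i-1}$. These maxima exist because a lattice has only finitely many sublattices of determinant below any given bound.

It remains to choose $v_i$ when $W_{i-1}\neq\R^r$. Every non-zero vector of $\Lambda/W_{i-1}$ has norm at least $10$ at time $i-1$, since otherwise adjoining it to $W_{i-1}$ would increase $\Phi_{i-1}$. By hypothesis, some term of $\mathcal C$ therefore has norm at least $10$. Let $v_i$ be the first such term. Each $e_j$ has norm at most $1$, so $v_i$ is a sum or difference of earlier terms, and hence
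\begin{equation}\label{eq:gradual}
10\le\|v_i\|_{i-1,W_{i-1}}<20 .
\end{equation}
While the subspace stays the same, the value $\Phi_i(W_i)$ falls by a factor of at least $10$ at each step. It never falls below $10^r$, so the process reaches $W_N=\R^r$ for some $N$. By \eqref{eq:rankone} and \eqref{eq:gradual},
\begin{equation}\label{eq:drop}
\Phi_i(W_i)\ge\Phi_i(W_{i-1})\ge\Phi_{i-1}(W_{i-1})/21 .
\end{equation}
Thus $|\psi(\Z^r)|\le10^r21^N$. It suffices to show that $N\ll r+d$, where $d=\max(1,\dim\psi(\mathcal C))$, and we may assume that $N\ge d$.

\medskip

Let $\eps_1,\dots,\eps_N$ be independent uniform signs and let $Y_i=\sum_{j\le i}\eps_jv_j$. Then $\E f(Y_i)^2\le Q_i(f)$ for every $f$. We will recover the signs from $\psi(Y_N)$ in reverse order, using little extra information. Put
\[
D_i=(\psi(Y_i),\,Y_i+W_i),\qquad D_i'=(\psi(Y_i),\,Y_i+W_{i-1}).
\]
The pair $(D_i',\eps_i)$ determines $D_{i-1}$, so the chain rule gives
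\begin{equation}\label{eq:chainrule}
N\log2\le H(D_N)+\sum_{i=1}^N\big(H(D_i'\mid D_i)+H(\eps_i\mid D_i')\big).
\end{equation}

By \eqref{eq:gradual} there is a functional $f$ vanishing on $W_{i-1}$ with $f(v_i)\ge10$ and $\E f(Y_{i-1})^2\le1$. The sign of $f(Y_i)$ is determined by $D_i'$, and by Chebyshev's inequality it differs from $\eps_i$ with probability at most $1/100$. Fano's inequality gives $H(\eps_i\mid D_i')\le1/10$.

Next let $k_i=\dim(W_i/W_{i-1})$. We claim that $H(D_i'\mid D_i)\ll k_i$, which is trivial if $k_i=0$. Otherwise let $\mathcal L$ be the image of $\Lambda\cap W_i$ in $W_i/W_{i-1}$, with the norm $\|\cdot\|_{i,W_{i-1}}$. For a rational $W$ between $W_{i-1}$ and $W_i$, the quotient of $\mathcal L$ along $W$ has determinant
\[
10^{\dim(W_i/W)}\,\Phi_i(W)/\Phi_i(W_i)\le10^{\dim(W_i/W)}.
\]
Also $\Phi_i(W_i)\le\Phi_{i-1}(W_i)\le\Phi_{i-1}(W_{i-1})\le21\Phi_i(W_{i-1})$ by \eqref{eq:drop}, so $\det\mathcal L\ge10/21$. Let $Y$ be the orthogonal projection of $Y_i+W_{i-1}$ onto $W_i/W_{i-1}$. Summing $\E f(Y_i)^2\le Q_i(f)$ over orthonormal coordinates gives $\E\|Y\|^2\le k_i$. Now $D_i$ determines $Y_i$ modulo $\Lambda\cap W_i$, and hence determines $Y+\mathcal L$. Since $(D_i,Y)$ determines $D_i'$, the claim follows from Lemma \ref{lem:lattice}.

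Finally, $D_N$ is a function of a subset sum of $\psi(v_1),\dots,\psi(v_N)$, and $\sum_ik_i\le r$. So Lemma \ref{lem:span} and \eqref{eq:chainrule} give $N/2\le2d\log(4N/d)+O(r)$. Hence $N\ll r+d$.
\end{proof}

\section{Covering by few translates}
From now on $A\subset G$ has no unique sum, and $n,\ell,\rho$ are as in \eqref{eq:params}. The idea of this section is due to Hou and Yang \cite{hou}. Rectification forces some sum from any two small blocks of $A$ to have a representation outside those blocks, and a random sample of square root size turns these representations into links between blocks. They link a positive proportion of the blocks. We will need every individual block to be linked to many others with high probability.

\begin{proposition}\label{prop:merge}
Suppose that $R\subset A\subset R+E$, and let $s$ be an integer with $2\le s\le|R|$. There is a random set $S\subset R$, always of size $O(s^3\sqrt{|R|})$, with the following property. For each $x\in R$, with probability at least $1-1/s$, the set $x+[E\cup S]_{6s^2}$ contains at least $s$ elements of $R$ or more than $\ell$ elements of $A$.
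\end{proposition}

\begin{cor}\label{cor:halve}
Suppose that $R\subset A\subset R+E$.
\begin{itemize}
\item[(i)] If $|R|>8\rho$, there are $R',S\subset R$ with $|R'|\le|R|/2$ and $|S|\ll\sqrt{|R|}$ such that $A\subset R'+[E\cup S]_{800}$.
\item[(ii)] For every $j\ge1$, there are $R',S\subset R$ with $|R'|\le\max(2^{-j}|R|,8\rho)$ and $|S|\ll\sqrt{|R|}$ such that $A\subset R'+[E\cup S]_{800^j}$.
\end{itemize}
\end{cor}
\begin{proof}[Proof of Corollary \ref{cor:halve} assuming Proposition \ref{prop:merge}]
Take $s=8$, and fix an outcome $S$ for which the conclusion fails for at most $|R|/8$ elements. Among the other elements choose a maximal family for which the sets $x+[E\cup S]_{384}$ are disjoint. This family has at most $|R|/8+n/\ell$ members. Together with the failing elements it forms a set $R'$ as in (i). Part (ii) follows by iteration, since the sizes of the sets $S$ are bounded by a geometric series.
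\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:merge}]
For each $a\in A$ fix $\bar a\in R$ with $a-\bar a\in[E]_1$, taking $\bar a=a$ if $a\in R$. For $\mathcal X\subset R$ write $\mathcal X^*=\{a\in A:\bar a\in\mathcal X\}$. We start with any $s$ elements of $R$ as our set $S$, and enlarge $S$ in rounds.

At each stage, consider two graphs on $R$. The \emph{tight} graph joins two vertices whose difference lies in $[E\cup S]_6$, and the \emph{loose} graph joins them if it lies in $[E\cup S]_{6s}$. A component $\mathcal Y$ of the loose graph is \emph{small} if $|\mathcal Y|<s$ and $|\mathcal Y^*|\le\ell$. A vertex is \emph{finished} if its loose component is not small. A finished vertex stays finished when $S$ grows, and it satisfies the conclusion of the proposition. Any vertex in $[E\cup S]_7$ is finished, as it lies in the same loose component as the $s$ initial elements.

\begin{lemma}\label{lem:escape}
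Let $\mathcal X$ be the tight component of an unfinished vertex, and let $\mathcal Y$ be a small loose component. Then there are $a\in\mathcal X^*$, $b\in\mathcal Y^*$ and $c,d\in A\setminus\mathcal X^*$ with $a+b=c+d$.
\end{lemma}
\begin{proof}
The set $\mathcal X$ lies in a small loose component, so $|\mathcal X^*\cup\mathcal Y^*|\le2\ell\le\log_2p(G)$. Apply Lemma \ref{lem:lev} to this union with $k=2$, and let $a$ and $b$ maximise $\phi$ on $\mathcal X^*$ and $\mathcal Y^*$ respectively. Write $a+b=c+d$ with $c,d\in A$ and $\{c,d\}\neq\{a,b\}$. Suppose that $c\in\mathcal X^*$. As $|\mathcal X|<s$, we have $d-b=a-c\in[E\cup S]_{6s-10}$, and so $d\in\mathcal Y^*$. Maximality then forces $(c,d)=(a,b)$, a contradiction. The same argument applies to $d$.
\end{proof}

We now describe a round, supposing that there is an unfinished vertex. Let $q=\lceil\sqrt{|R|}\rceil$. Say that $V\subset R$ \emph{captures} a small loose component if that component meets $V+V-V+[E]_4$. By the minimax theorem, one of the following holds.

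\emph{Case 1. There is a random $V\subset R$ of size at most $s+2q$ which captures each small loose component with probability at least $1/2$.} We add $V$ to $S$. Each unfinished vertex becomes finished with probability at least $1/2$.

\emph{Case 2. There is a random small loose component which is captured by each fixed $V\subset R$ of size at most $s+2q$ with probability at most $1/2$.} We take $q$ independent copies $\mathcal Y_1,\dots,\mathcal Y_q$ and add all their vertices to $S$. We also add $q$ independent uniform elements of $R$.

In Case 2, let $\mathcal X$ be the tight component of an unfinished vertex at the start of the round. Let $a_i+b_i=c_i+d_i$ be the relation given by Lemma \ref{lem:escape} for $\mathcal X$ and $\mathcal Y_i$. If $\bar c_i$ and $\bar d_i$ both lie in $V_i=\mathcal X\cup\{\bar c_j,\bar d_j:j<i\}$, then $V_i$ captures $\mathcal Y_i$. So, given the earlier choices, step $i$ produces a new vertex with probability at least $1/2$. The number of steps which do so is at most $q$ and has mean at least $q/2$, so it is at least $q/4$ with probability at least $1/3$. In that event, one of the $q$ uniform elements equals some $\bar c_i$ or $\bar d_i$ with probability at least $1-e^{-1/4}\ge1/5$. If it equals $\bar c_i$, say, then for the enlarged set $S$ we have
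\[
\bar a_i-\bar d_i\in\bar c_i-\bar b_i+[E]_4\subset[E\cup S]_6 .
\]
Since $\bar d_i\notin\mathcal X$, the tight component has grown.

In either case, an unfinished vertex has probability at least $1/15$ of becoming finished or having its tight component grow. After $s$ such events it is finished, so the expected number of rounds that it needs is at most $15s$. We stop after $15s^2$ rounds and apply Markov's inequality. Each round adds $O(sq)$ elements to $S$, which gives the bound on $|S|$.
\end{proof}

\section{Popular differences have small dimension}
For $K>0$ let
\[
P_K=\{g\in G:|A\cap(A+g)|\ge K\ell\},
\]
and let $\Gamma_K$ be the graph on $A$ which joins two elements if their difference lies in $P_K$. The set $P_K$ is symmetric, and it is empty if $K>\rho$. Let $M_0$ be a sufficiently large absolute constant which is a power of $2$. Define $M$ to be the least power of $2$ such that $M\ge M_0$ and $\Gamma_M$ has at least $n/M$ components. We will use two consequences of this choice:
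\begin{align}
&\Gamma_M\text{ has at least $n/(2M)$ components with at most $2M$ vertices,}\label{eq:many}\\
&\Gamma_{M/2}\text{ has at most $2M_0n/M$ components.}\label{eq:few}
\end{align}

\begin{definition}
Let $K\ge M$ and $x,y\in A$. We call $y$ a \emph{$K$-partner} of $x$ if $x+y=c+d$ for some $c,d\in A$ with $x-c\notin P_K$ and $x-d\notin P_K$. We call $x$ \emph{$K$-free} if it has at least $(1-1/K)n/(2M)$ $K$-partners.
\end{definition}

A $K$-free element has at least $n/(4M)$ partners. Their representations are well spread out, because
\begin{equation}\label{eq:degree}
x-v\notin P_K\quad\Longrightarrow\quad|\{y\in A:x+y-v\in A\}|<K\ell .
\end{equation}
The principle that many well spread four-term relations force small dimension is familiar from lower bounds for locally correctable codes, see for example \cite{dvir}. Let $u$ denote the uniform probability measure on $A$. Our goal in this section is the following.

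\begin{proposition}\label{prop:popular}
There is a symmetric set $X\supset P_{M/2}\cup\{0\}$ with $\dim(X)\le\rho/\sqrt M$ such that, for every $a\in A$, the set $a+X$ contains an $M$-free element or at least $\ell/M$ elements of $A$. Moreover, if $M\le2\rho$ and $t=\lceil8\rho/M\rceil$, then $H(u^t)\le\rho/\sqrt M$.
\end{proposition}

We begin with two lemmas. The first lets us pass between sets of small dimension and almost invariant measures of small entropy. Part (i) is a form of the Riesz product argument behind Chang's theorem \cite{chang}, and is close to a result of Shkredov and Yekhanin \cite{shkredov}.

\begin{lemma}\label{lem:smooth}
\leavevmode
\begin{itemize}
\item[(i)] Let $\zeta$ be a random probability measure on $G$. The set of $g$ with $\E\|\delta_g*\zeta-\zeta\|_1\le1$ has dimension at most $16\,\E H(\zeta)$.
\item[(ii)] Let $X\subset G$ and $0<\eps\le1/2$. There is a probability measure $\zeta$ with $H(\zeta)\ll\dim(X)\log(1/\eps)$ such that $\|\delta_x*\zeta-\zeta\|_1\le\eps$ for all $x\in X$.
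\end{itemize}
\end{lemma}
\begin{proof}
(i) Define a probability measure on the characters of $G$ by $\nu(\gamma)=|G|^{-1}|\sum_x\zeta(x)^{1/2}\gamma(x)|^2$. The entropic uncertainty principle \cite{maassen} states that $H(\nu)+H(\zeta)\ge\log|G|$. Also
\[
\sum_\gamma\nu(\gamma)\gamma(g)=\sum_x\sqrt{\zeta(x)\zeta(x+g)}\ge1-\tfrac12\|\delta_g*\zeta-\zeta\|_1 .
\]
Let $D$ be a dissociated subset of the set in question. Then the positive function $F(\gamma)=\prod_{g\in D}(1+\frac14\operatorname{Re}\gamma(g))$ has mean $1$, so Gibbs' inequality gives
\[
\sum_\gamma\nu(\gamma)\log F(\gamma)\le\log|G|-H(\nu)\le H(\zeta).
\]
As $\log(1+z/4)\ge z/4-1/16$ for $|z|\le1$, the left side has expectation at least $|D|/16$.

(ii) We may assume that $d=\dim(X)\ge1$. Start from $\zeta=\delta_0$. As long as some $x\in X$ violates the required inequality, replace $\zeta$ by $\frac12(\zeta+\delta_x*\zeta)$. By Pinsker's inequality, each step increases the entropy by at least $\eps^2/8$. After $N$ steps, $\zeta$ is supported on the subset sums of $N$ elements of $X$. If $N\ge d$, then Lemma \ref{lem:span} gives $N\eps^2/8\le H(\zeta)\le2d\log(4N/d)$. So the process stops with $N\ll d\eps^{-3}$ and $H(\zeta)\ll d\log(1/\eps)$.
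\end{proof}

The second lemma says that, in a long sum of random elements of $A$, one or two terms with a different but well spread distribution are hard to detect. Given $t$, and a function $\nu$ supported on the support of $u^{t+1}$, put
\[
\|\nu\|_*=\Big(\sum_g\nu(g)^2/u^{t+1}(g)\Big)^{1/2}.
\]
By Cauchy--Schwarz, $\|\nu\|_1\le\|\nu\|_*$. For a real function $\sigma$ on $A^2$, we write $\sigma_1,\sigma_2$ for its marginals, and $\sigma^+=\sum_{c,d}\sigma(c,d)\delta_{c+d}$.

\begin{lemma}\label{lem:plant}
Let $t\ge1$, and let $\mu$ and $\sigma$ be real functions on $A$ and $A^2$, with total masses $\mu(A)$ and $\sigma(A^2)$. Then
\begin{align}
\|(\mu-\mu(A)u)*u^{t-1}\|_1&\le\sqrt{n/t}\,\|\mu\|_2,\label{eq:plant0}\\
\|(\mu-\mu(A)u)*u^t\|_*&\le\sqrt{n/t}\,\|\mu\|_2,\label{eq:plant1}\\
\|\sigma^+*u^{t-1}-(\sigma_1+\sigma_2-\sigma(A^2)u)*u^t\|_*&\le(2n/t)\,\|\sigma\|_2 .\label{eq:plant2}
\end{align}
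\end{lemma}
\begin{proof}
We use the Hoeffding decomposition. Let $a_0,\dots,a_t$ be independent and uniform in $A$, with sum $\Sigma$, and let $F$ be a function of them. The function $\nu(g)=\E[F\,1_{\Sigma=g}]$ satisfies $\|\nu\|_*^2=\E\,(\E[F\mid\Sigma])^2\le\E F^2$.

For \eqref{eq:plant1}, let $F$ be the average of the $f(a_i)$, where $f=n\mu-\mu(A)$. These terms are orthogonal, so $\E F^2\le n\|\mu\|_2^2/(t+1)$. The same calculation with $t$ variables gives \eqref{eq:plant0}.

For \eqref{eq:plant2}, let $F$ be the average of $f(a_i,a_j)$ over $i\neq j$, where
\[
f(c,d)=n^2\sigma(c,d)-n\sigma_1(c)-n\sigma_2(d)+\sigma(A^2).
\]
This is the orthogonal projection of $n^2\sigma$ onto the functions with mean zero in each variable. Hence terms belonging to different unordered pairs $\{i,j\}$ are orthogonal, and $\E F^2\le2n^2\|\sigma\|_2^2/(t(t+1))$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:popular}]
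For each $K\in\{M,M^2,M^4,\dots\}$ we construct a symmetric set $X_K\supset P_{K/2}\cup\{0\}$ and a probability measure $\nu_K$ such that:
\begin{itemize}
\item[(a)] $\dim(X_K)\le\rho/\sqrt K$ and $H(\nu_K)\le\rho/\sqrt K$;
\item[(b)] for every $a\in A$, the set $a+X_K$ contains a $K$-free element or at least $\ell/K$ elements of $A$;
\item[(c)] $H(\nu_K*u)-H(\nu_K)\le10\log K$.
\end{itemize}
We argue by downward induction. If $K>2\rho$, then $X_K=\{0\}$ and $\nu_K=\delta_0$ will do. So let $K\le2\rho$, suppose that $X_{K^2}$ and $\nu_{K^2}$ have been found, and put $t=\lceil8\rho/K\rceil$. Note that $t\le10\rho/K$ and $n/t\le K\ell/8$. By \eqref{eq:submod},
\begin{equation}\label{eq:Hut}
H(u^t)\le H(\nu_{K^2}*u^t)\le\rho/K+20t\log K\ll(\rho/K)\log K .
\end{equation}
Once the induction is complete, the proposition follows from \eqref{eq:Hut}, (a) and (b) with $K=M$.

\medskip

\emph{The construction, and the proof of (a).} Let $g\in P_{K/2}$, and let $\mu$ be uniform on $A\cap(A-g)$. Both $\mu$ and $\delta_g*\mu$ are uniform on at least $K\ell/2$ elements of $A$. Two applications of \eqref{eq:plant0} give $\|\delta_g*u^t-u^t\|_1\le\frac12+\frac12$. By Lemma \ref{lem:smooth}(i) and \eqref{eq:Hut}, we obtain $\dim(P_{K/2})\ll(\rho/K)\log K$. Define
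\[
X_K=[X_{K^2}\cup P_{K/2}]_{K^4},\qquad\nu_K=\nu_{K^2}*\zeta*u^t,
\]
where $\zeta$ is given by Lemma \ref{lem:smooth}(ii) for $X_K$ and $\eps=1/20$. By Corollary \ref{cor:words}, both $\dim(X_K)$ and $H(\nu_K)$ are $O((\rho/K)\log^2K)$. This gives (a), as $K\ge M_0$.

\medskip

\emph{The proof of (b).} Join two elements of $A$ if their difference lies in $X_{K^2}\cup P_{K/2}$, and write $B(a,w)$ for the ball of radius $w$ about $a$ in this graph. Suppose that (b) fails at $a$. Then $B(a,K^4)$ has fewer than $\ell/K$ elements, and none of them is $K$-free.

We claim that $|B(b,2)|\ge\ell/(4K^4)$ for every $b\in B(a,K^4-2)$. By (b) for $K^2$, we may assume that $B(b,1)$ contains a $K^2$-free element $x$. Since $x$ is not $K$-free, at least
\[
\Big(\frac1K-\frac1{K^2}\Big)\frac n{2M}\ge\frac n{4K^2}
\]
of its $K^2$-partners $y$ are not $K$-partners. For each of them we can write $x+y=c+d$ with $c,d\in A$ and $x-c\in P_K\setminus P_{K^2}$. Then $c\in B(b,2)$, and by \eqref{eq:degree} each $c$ arises from fewer than $K^2\ell$ values of $y$. As $n/\ell\ge\ell$, the claim follows.

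If some vertex were at distance $K^4-2$ from $a$, then a shortest path to it would contain $(K^4-2)/5$ vertices with disjoint balls of radius $2$. These balls would contain more than $\ell/K$ elements in total, which is impossible. Thus the whole component $C$ of $a$ lies in $B(a,K^4)$, and
\[
|C|<\ell/K\le\frac{\log_2p(G)}{2M}\le\log_{2M}p(G).
\]
Apply Lemma \ref{lem:lev} to $C$ with $k=2M$, and let $x\in C$ maximise $\phi$. Then no non-empty sum of at most $2M$ terms $x-c$ with $c\in C\setminus\{x\}$ is zero.

Let $\mathcal Y$ be a component of $\Gamma_M$ with at most $2M$ vertices. Draw an arrow from $y$ to $y+x-c$ whenever both lie in $\mathcal Y$ and $c\in C\setminus\{x\}$. There is no directed cycle, so some $y\in\mathcal Y$ has no outgoing arrow. Write $x+y=c+d$ with $c,d\in A$ and $\{c,d\}\neq\{x,y\}$, so that $c,d\neq x$. If $x-c\in P_K$, then $c\in C$, and $d=y+x-c\in\mathcal Y$ because $P_K\subset P_M$. This contradicts the choice of $y$. The same applies to $x-d$, so $y$ is a $K$-partner of $x$. By \eqref{eq:many}, $x$ is $K$-free. This contradiction proves (b).

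\medskip

\emph{The proof of (c).} The left side of (c) is at most $\log n$, so we may assume that $n\ge K^5$. We first show that for each $a\in A$ there is a probability measure $\eta_a$ with
\begin{equation}\label{eq:eta}
\|\eta_a\|_*\le K^2,\qquad\|\delta_a*\zeta*u^t-\zeta*\eta_a\|_1\le1/10 .
\end{equation}
If $A\cap(a+X_K)$ has at least $\ell/K$ elements, let $\mu$ be uniform on this set and take $\eta_a=\mu*u^t$. Then $\|\eta_a\|_*\le1+K$ by \eqref{eq:plant1}, and the second inequality holds by the choice of $\zeta$.

Otherwise $a+X_K$ contains a $K$-free element $x$. For each $K$-partner $y$ of $x$, fix a pair $(c,d)$ as in the definition. Let $\sigma$ be the law of $(c,d)$ when $y$ is a uniform partner, and take $\eta_a=\sigma^+*u^{t-1}$. There are at least $n/(4K)$ partners, so \eqref{eq:plant0} applied to the law of $y$ gives
\[
\|\eta_a-\delta_x*u^t\|_1\le\sqrt{4K/t}\le K/\sqrt\rho\le1/20 .
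\]
This yields the second inequality in \eqref{eq:eta}. Distinct partners give distinct pairs, so $\|\sigma\|_2^2\le4K/n$. By \eqref{eq:degree}, $\|\sigma_i\|_2^2\le\|\sigma_i\|_\infty\le4K^2/\rho$ for $i=1,2$. Now \eqref{eq:plant1} and \eqref{eq:plant2} give $\|\eta_a\|_*\le1+2K^{3/2}\le K^2$, as required.

By \eqref{eq:eta}, the measure $\eta_a$ has mass at most $1/10$ on the set where $\eta_a>10K^4u^{t+1}$. It follows that
\[
\delta_a*\zeta*u^t=\tfrac34\theta_a+\tfrac14\theta_a'
\]
for probability measures $\theta_a,\theta_a'$ with $\theta_a\le14K^4\,\zeta*u^{t+1}$ pointwise.

Let $a,V,Z$ be independent with laws $u$, $\zeta*u^t$ and $\nu_{K^2}$. We can adjoin a variable $\beta\in\{0,1\}$ with $\Prob(\beta=1\mid a)=1/4$ such that, given $a$ and $\beta$, the law of $V+a$ is $\theta_a$ if $\beta=0$ and $\theta_a'$ if $\beta=1$. We keep $Z$ independent of $(a,V,\beta)$. Since $\beta$ is independent of $a$,
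\[
H(\nu_K*u)-H(\nu_K)=I(a;Z+V+a)\le I(a;Z+V+a\mid\beta).
\]
Recall that if all the conditional laws of a variable given $a$ are at most $\lambda$ times one probability measure, then its mutual information with $a$ is at most $\log\lambda$. Thus
\[
I(a;Z+V+a\mid\beta=0)\le I(a;V+a\mid\beta=0)\le\log(14K^4).
\]
Given $a$ and $\beta=1$, the variables $V$ and $Z+a$ are independent, and the law of $V$ is at most $4\,\zeta*u^t$. Using (c) for $K^2$, we get
\[
I(a;Z+V+a\mid\beta=1)\le I(a;V\mid\beta=1)+I(a;Z+a)\le\log4+20\log K .
\]
The average of these bounds, with weights $3/4$ and $1/4$, is at most $8\log K+3\le10\log K$. This proves (c).
\end{proof}

\section{The dimension of a set with no unique sum}
We come to the central estimate of the paper.

\begin{proposition}\label{prop:dim}
If $A\subset G$ has no unique sum, then $\dim(A)\ll\rho$.
\end{proposition}

Let us first deduce the main theorems from it. The use of a minimal set to obtain relations of full rank is taken from \cite{cao,hou}.

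\begin{proof}[Proof of Theorems \ref{thm:prime}, \ref{thm:general} and \ref{thm:dim} assuming Proposition \ref{prop:dim}]
For Theorem \ref{thm:general}, we may assume that $0\in A$ and that every non-empty proper subset of $A$ has a unique sum. Note that $|A|\ge2$. Start from $R_0=A$ and $E_0=\{0\}$, and apply Corollary \ref{cor:halve}(i) repeatedly until $|R_j|\le8\rho$. This gives subsets $R_i,S_i$ of $A$ with
\[
A\subset R_i+E_i,\qquad E_{i+1}=[E_i\cup S_i]_{800}\cap(A-A),\qquad\sum_i|S_i|\ll\sqrt n .
\]
Let $b_1,\dots,b_r$ be the non-zero elements of $R_j\cup\bigcup_iS_i$, so $r\ll\rho$. Define $\psi:\Z^r\to G$ by $\psi(e_i)=b_i$. Its image contains $A$, so it has order at least $p(G)$.

We build an addition chain $\mathcal C$ as follows. Begin with $e_1,\dots,e_r$ and $0$. For $i=1,\dots,j$ in turn, append a lift of each element of $E_i$ by adding up at most $800$ lifts that are already present, with signs, and including all the partial sums. Then append a lift $\tilde a$ of each $a\in A\subset R_j+E_j$, where we take $\tilde0=0$ and $\tilde b_i=e_i$. Finally, for every relation $a+b=c+d$ in $A$, append $\tilde a+\tilde b-\tilde c-\tilde d\in\ker\psi$ and its partial sums. Then $\psi(\mathcal C)\subset[A]_{1600}$, so $\dim(\psi(\mathcal C))\ll\rho$ by Corollary \ref{cor:words} and Proposition \ref{prop:dim}.

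We claim that the vectors $\tilde a+\tilde b-\tilde c-\tilde d$ span $\R^r$. If not, some non-zero linear functional $f$ vanishes on all of them. The function $a\mapsto f(\tilde a)$ is not constant, so it attains its maximum on a proper subset $A'$ of $A$. If $a,b\in A'$ and $a+b=c+d$ with $c,d\in A$, then $c,d\in A'$. Hence $A'$ has no unique sum, contrary to our assumption.

Proposition \ref{prop:chain} now gives
\[
\log p(G)\ll\rho\ll\sqrt n+\frac n{\log p(G)},
\]
and therefore $n\gg(\log p(G))^2$. This proves Theorem \ref{thm:general}, and with Theorem \ref{thm:bedert} it proves Theorem \ref{thm:prime}. It also shows that $\rho\ll n/\log p(G)$ for every set with no unique sum, so Theorem \ref{thm:dim} follows from Proposition \ref{prop:dim}.
\end{proof}

\begin{rmk*}
Theorem \ref{thm:dim} is sharp, even for arbitrarily large sets. Recall that a set is balanced if each of its elements is the midpoint of two distinct elements, and that a product of two balanced sets has no unique sum \cite{bedert}. By \cite{nedev} and \cite[Proposition 2]{bedert}, for each odd prime $p$ there is a balanced $B\subset\Z/p\Z$ of size $O(\log p)$ which contains $0$ and whose subset sums cover $\Z/p\Z$. Lemma \ref{lem:span} gives $\dim(B)\gg\log p$. Let $C\subset(\Z/p\Z)^k$ be the union of the copies of $B$ on the $k$ coordinate axes. Then $B\times C$ has no unique sum, size $O(k(\log p)^2)$ and dimension $\gg k\log p$.
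\end{rmk*}

\begin{proof}[Proof of Proposition \ref{prop:dim}]
Let $M$ and $X$ be as in section 5. The implied constants in our bounds on sizes, dimensions and entropies may now depend on the absolute constant $M_0$.

We begin by covering $A$ with somewhat fewer than $n$ translates of a set of small dimension. Let $R_0$ be a maximal set of vertices of $\Gamma_{M/2}$ at pairwise distance greater than $2M$. The balls of radius $M$ about them are disjoint, and each one is a whole component or has more than $M$ vertices. By \eqref{eq:few} we have $|R_0|\ll n/M$, and clearly $A\subset R_0+[X]_{2M}$. Corollary \ref{cor:halve}(ii) with $j=400\log_2M$ gives
\[
A\subset R_1+E_1,\qquad|R_1|\ll\frac n{M^{400}}+\rho,\qquad E_1=[X\cup S_0]_{M^{O(1)}},
\]
where $|S_0|\ll\sqrt{n/M}\le\rho/\sqrt M$.

Call $x\in A$ \emph{good} if it is $M$-free or $|A\cap(x+X)|\ge\ell/M$. Let $R$ be a maximal set of good elements in which no two distinct members differ by an element of $[E_1]_2$. Then $|R|\le|R_1|$, and distinct members of $R$ do not differ by an element of $P_M$. By Proposition \ref{prop:popular} every $a\in A$ has a good element in $a+X$, so $A\subset R+E$ with $E=[E_1]_3$. By Corollary \ref{cor:words},
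\[
\dim(E)\ll\rho M^{-1/2}\log M\ll\rho .
\]
So we are done if $|R|\ll\rho$. This is the case if $\rho\le M^{400}$, because $n\le\rho^2$. We may therefore assume that
\[
\rho>M^{400}\qquad\text{and}\qquad|R|\ge M^{50}.
\]
In particular $\sqrt{|R|}\ll\rho/M^{200}$. Fix the parameters
\[
s=M^{50},\qquad J=M^{11},\qquad\eps=M^{-4},\qquad\alpha=8M^2/\ell,\qquad t=\lceil8\rho/M\rceil,
\]
and note that $n/t\le M\ell$.

Let $S$ be the random set given by Proposition \ref{prop:merge} for $R,E,s$, and let $S_1,\dots,S_J$ be independent copies of it. Their total size is $O(M^{161}\sqrt{|R|})=O(\rho/M)$. Hence the set
\[
T=[E\cup S_1\cup\dots\cup S_J]_{7s^2}
\]
always has dimension $O(\rho M^{-1/2}\log M)$. For each outcome, Lemma \ref{lem:smooth}(ii) gives a probability measure $\zeta$ with
\begin{equation}\label{eq:zeta}
H(\zeta)\ll\rho M^{-1/2}\log^2M,\qquad\|\delta_g*\zeta-\zeta\|_1\le\eps\quad\text{for all }g\in T .
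\end{equation}
Define a translation invariant seminorm on real functions on $G$ by
\[
\|\nu\|=\E\|\nu*\zeta*u^t\|_1,
\]
where the expectation is over $S_1,\dots,S_J$, and let $X'=\{g:\|\delta_g-\delta_0\|\le1\}$. This set is symmetric. By Lemma \ref{lem:smooth}(i), Proposition \ref{prop:popular} and \eqref{eq:zeta},
\begin{equation}\label{eq:dimX}
\dim(X')\ll\rho M^{-1/2}\log^2M .
\end{equation}
The next lemma says that, in this seminorm, each point of $A$ is close to a well spread measure, and also to every substantial part of that measure.

\begin{lemma}\label{lem:transition}
For each $a\in A$ there is a probability measure $\pi_a$ on $A$ with $\|\pi_a\|_\infty\le\alpha$ such that, for every $\varphi:A\to[0,1]$,
\[
\Big\|\sum_{c\in A}\varphi(c)\pi_a(c)(\delta_c-\delta_a)\Big\|\ll\eps .
\]
The implied constant does not depend on $M_0$.
\end{lemma}

We postpone its proof and complete the argument. Put $\theta=1/(256M^3)$. We claim that every $a\in A$ satisfies
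\begin{equation}\label{eq:dichotomy}
\|\delta_a-u\|\le1/2\qquad\text{or}\qquad|A\cap(a+X')|\ge\theta/\alpha .
\end{equation}
Let $\mu=\sum_c\pi_a(c)\pi_c$. Two applications of Lemma \ref{lem:transition} with $\varphi=1$ give $\|\delta_a-\mu\|\ll\eps$. If $\|\mu\|_2^2\le1/(16M\ell)$, then $\|\mu-u\|\le1/4$ by \eqref{eq:plant1}, and the first alternative holds. Otherwise
\[
\sum_{c,c'}\pi_a(c)\pi_a(c')\langle\pi_c,\pi_{c'}\rangle>\frac1{16M\ell}=2\theta\alpha .
\]
Each inner product is at most $\alpha$. So there is some $c'$ for which the set $B=\{c\in A:\langle\pi_c,\pi_{c'}\rangle\ge\theta\alpha\}$ has $\pi_a(B)\ge\theta$, and hence $|B|\ge\theta/\alpha$.

For $c\in B$, the pointwise product $\pi_c\pi_{c'}/\alpha$ has mass at least $\theta$. Apply Lemma \ref{lem:transition} to $c$ with $\varphi=\pi_{c'}/\alpha$, and to $c'$ with $\varphi=\pi_c/\alpha$. It shows that this product, once normalised, is within $O(\eps/\theta)$ of both $\delta_c$ and $\delta_{c'}$. Thus $\|\delta_c-\delta_{c'}\|\ll\eps/\theta$ for all $c\in B$. Applying the lemma to $a$ with $\varphi=1_B$ now gives $\|\delta_a-\delta_{c'}\|\ll\eps/\theta$. Since $\eps/\theta=256/M$ and $M\ge M_0$, we conclude that $B\subset a+X'$. This proves \eqref{eq:dichotomy}.

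Among the elements satisfying the second alternative in \eqref{eq:dichotomy}, choose a maximal family for which the sets $a+X'$ are disjoint. Add one element satisfying the first alternative, if there is any. The resulting set $R_2$ satisfies
\[
A\subset R_2+[X']_2,\qquad|R_2|\le1+n\alpha/\theta\ll M^5\rho .
\]
Corollary \ref{cor:halve}(ii) with $j=5\log_2M$ gives $A\subset R_3+[X'\cup S']_{M^{O(1)}}$, where $|R_3|\ll\rho$ and $|S'|\ll M^{5/2}\sqrt\rho\le\rho/M$. By \eqref{eq:dimX} and Corollary \ref{cor:words},
\[
\dim(A)\ll\rho+\rho M^{-1/2}\log^3M\ll\rho .
\]
It remains to prove Lemma \ref{lem:transition}.

\begin{proof}[Proof of Lemma \ref{lem:transition}]
Fix $a\in A$, and choose $x\in R$ with $a\in x+E$. Call an outcome $S$ \emph{successful} if the conclusion of Proposition \ref{prop:merge} holds at $x$. For each outcome we will define a probability measure $\pi_S$ on $A$ with $\|\pi_S\|_\infty\le\alpha$. If $S$ is successful, it will satisfy
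\begin{equation}\label{eq:quenched}
\Big\|\sum_c\varphi(c)\pi_S(c)(\delta_c-\delta_a)*\zeta*u^t\Big\|_1\ll\eps
\end{equation}
for every $\varphi:A\to[0,1]$ and every probability measure $\zeta$ such that $\|\delta_g*\zeta-\zeta\|_1\le\eps$ for all $g\in[E\cup S]_{7s^2}$.

If $S$ is not successful, let $\pi_S=u$. If it is successful and $a+[E\cup S]_{7s^2}$ contains at least $\ell/M$ elements of $A$, let $\pi_S$ be uniform on these elements, so that \eqref{eq:quenched} is immediate. In the remaining case, $x+[E\cup S]_{6s^2}$ contains distinct elements $x_1,\dots,x_s$ of $R$. None of them has $|A\cap(x_i+X)|\ge\ell/M$, so they are all $M$-free.

For each $i$ choose $n_1=\lceil n/(4M)\rceil$ of the $M$-partners $y$ of $x_i$, and for each of these fix a representation $x_i+y=c+d$ as in the definition of a partner. Pick one of the $sn_1$ pairs $(i,y)$ uniformly at random. By \eqref{eq:degree}, for every $v\in A$,
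\[
w(v):=\Prob(c=v)+\Prob(d=v)\le2M\ell/n_1\le\alpha .
\]
Interchanging $c$ and $d$ where necessary, which does not affect $w$, we arrange that $w(c)\ge w(d)$ always. Let $\sigma$ be the law of $(c,d)$, and put $\pi_S=\sigma_1$. Then $\|\pi_S\|_\infty\le\alpha$.

Now $\|\sigma\|_2^2$ is at most the probability that two independent choices give $x_i+y=x_{i'}+y'$. Since $x_i-x_{i'}\notin P_M$ for $i\neq i'$, we get
\[
\|\sigma\|_2^2\le\frac1{sn_1}+\frac{M\ell}{n_1^2}\le\frac{4M}{sn}+\frac{16M^3}{\rho n},\qquad\text{so}\qquad\|\sigma\|_2\ll M^{-24}/\ell .
\]
Let $\tau=M^{-9}/\ell$. At most $2/\tau$ elements $v$ have $w(v)\ge\tau$, and if $d$ is one of them, then so is $c$. By Cauchy--Schwarz this happens with probability at most $(2/\tau)\|\sigma\|_2\ll M^{-15}$. Therefore
\[
\|\sigma_2\|_2^2\le\E\,w(d)\le\tau+O(\alpha M^{-15})\ll M^{-9}/\ell .
\]

Given $\varphi$, put $\sigma'(c,d)=\varphi(c)\sigma(c,d)$, so that $\sigma_1'=\varphi\pi_S$. We estimate $(\sigma')^+*u^{t-1}$ in two ways. First, by \eqref{eq:plant1} and \eqref{eq:plant2},
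\begin{equation}\label{eq:first}
\|(\sigma')^+*u^{t-1}-(\varphi\pi_S)*u^t\|_1\le\frac{2n}t\|\sigma\|_2+\sqrt{n/t}\,\|\sigma_2\|_2\ll\eps .
\end{equation}
Secondly, $(\sigma')^+=\frac1s\sum_i\delta_{x_i}*\mu_i$, where $\mu_i$ gives each chosen partner $y$ of $x_i$ the weight $\varphi(c)/n_1$. As $\|\mu_i\|_2^2\le1/n_1$, \eqref{eq:plant0} gives
\begin{equation}\label{eq:second}
\Big\|(\sigma')^+*u^{t-1}-\frac1s\sum_i\mu_i(A)\,\delta_{x_i}*u^t\Big\|_1\le\sqrt{4M/t}\le M/\sqrt\rho\le\eps .
\end{equation}
After convolving with $\zeta$, we may replace each $\delta_{x_i}$ by $\delta_a$ at a total cost of at most $\eps$. Since $\frac1s\sum_i\mu_i(A)=\sum_c\varphi(c)\pi_S(c)$, the estimates \eqref{eq:first} and \eqref{eq:second} imply \eqref{eq:quenched}.

\medskip

Finally, we remove the dependence on $S$. Define $\pi_a=\E\pi_S$, and let $\hat\pi=\frac1J\sum_{i=1}^J\pi_{S_i}$. Each $S_i$ is unsuccessful with probability at most $1/s$, so \eqref{eq:zeta} and \eqref{eq:quenched} give
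\[
\E\Big\|\sum_c\varphi(c)\hat\pi(c)(\delta_c-\delta_a)*\zeta*u^t\Big\|_1\ll\eps+1/s\ll\eps .
\]
Put $\xi=\varphi\cdot(\pi_a-\hat\pi)$. By independence, $\E\|\xi\|_2^2\le\alpha/J$ and $\E\,\xi(A)^2\le1/J$. Since
\[
\sum_c\xi(c)(\delta_c-\delta_a)=(\xi-\xi(A)u)+\xi(A)(u-\delta_a),
\]
it follows from \eqref{eq:plant1} that
\[
\E\Big\|\sum_c\xi(c)(\delta_c-\delta_a)*\zeta*u^t\Big\|_1\le\sqrt{M\ell\alpha/J}+2/\sqrt J\ll\eps .
\]
Adding the two estimates proves the lemma.
\end{proof}
The proof of Proposition \ref{prop:dim} is now complete.
\end{proof}

\begin{thebibliography}{99}
\bibitem{bedert} B. Bedert, \emph{On unique sums in Abelian groups}, Combinatorica \textbf{44} (2024); arXiv:2303.15134.
\bibitem{browkin} J. Browkin, B. Divi\v{s} and A. Schinzel, \emph{Addition of sequences in general fields}, Monatsh. Math. \textbf{82} (1976).
\bibitem{cao} J.-L. Cao and Y. Yuan, \emph{A second-logarithm lower bound for sets with no unique sums}, arXiv:2608.06728 (2026).
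\bibitem{chang} M.-C. Chang, \emph{A polynomial bound in Freiman's theorem}, Duke Math. J. \textbf{113} (2002).
\bibitem{cover} T. M. Cover and J. A. Thomas, \emph{Elements of Information Theory}, 2nd ed., Wiley, 2006.
\bibitem{dvir} Z. Dvir, S. Saraf and A. Wigderson, \emph{Superquadratic lower bound for 3-query locally correctable codes over the reals}, Theory Comput. \textbf{13} (2017).
\bibitem{green} B. Green, \emph{100 open problems}, manuscript.
\bibitem{hou} J. Hou and K. Yang, \emph{A near-quadratic lower bound for sets with no unique sums}, arXiv:2610.09349 (2026).
\bibitem{klartag} B. Klartag and J. Lehec, \emph{Affirmative resolution of Bourgain's slicing problem using Guan's bound}, Geom. Funct. Anal. \textbf{35} (2025); arXiv:2412.15044.
\bibitem{lev} V. F. Lev, \emph{The rectifiability threshold in abelian groups}, Combinatorica \textbf{28} (2008).
\bibitem{maassen} H. Maassen and J. B. M. Uffink, \emph{Generalized entropic uncertainty relations}, Phys. Rev. Lett. \textbf{60} (1988).
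\bibitem{morgenstern} J. Morgenstern, \emph{Note on a lower bound of the linear complexity of the fast Fourier transform}, J. ACM \textbf{20} (1973).
\bibitem{nedev} Z. Nedev, \emph{An algorithm for finding a nearly minimal balanced set in $\mathbb F_p$}, Math. Comp. \textbf{78} (2009).
\bibitem{regev} O. Regev and N. Stephens-Davidowitz, \emph{A reverse Minkowski theorem}, Ann. of Math. \textbf{199} (2024); arXiv:1611.05979.
\bibitem{shkredov} I. D. Shkredov and S. Yekhanin, \emph{Sets with large additive energy and symmetric sets}, J. Combin. Theory Ser. A \textbf{118} (2011).
\bibitem{straus} E. G. Straus, \emph{Differences of residues (mod $p$)}, J. Number Theory \textbf{8} (1976).
\end{thebibliography}
\end{document}
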